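\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ve}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\title[Delay Stability under Max-Weight]{Delay Stability under Max-Weight Scheduling with Heavy-tailed Arrivals: A Golden Ratio Threshold for Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which queues have bounded mean length in a stable switched network that runs the Max-Weight policy and receives heavy-tailed traffic. When the arrivals have a finite moment of order $\varphi=(1+\sqrt5)/2$, we show that a finite test on the fluid model gives the exact answer, at every arrival rate in the interior of the capacity region. Below the order $\varphi$, the question is algorithmically undecidable. This is so even when all schedules are $0/1$ vectors, all arrival rates equal $1/2$, and only one flow, with a fixed law, is heavy-tailed. The same transition occurs, at an explicit order, for every moment of the queue length.
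\end{abstract}

\section{Introduction}
The Max-Weight policy of \cite{TE} stabilizes a switched network whenever the arrival rates lie in the interior of the capacity region. If some flows have infinite variance, a queue with light-tailed arrivals may nevertheless have infinite mean length, because it competes with a heavy-tailed queue, directly or through other queues. A queue whose mean length stays bounded is called \emph{delay stable}. The problem of identifying the delay stable queues was taken up in \cite{MMT14,MMT12,MMT18}. For a general network with given arrival rates it has remained open, and our contribution is to settle it.

The natural candidate for a solution is the fluid test of \cite{MMT18}. Start the fluid model with one unit of work in queue $j$ and nothing elsewhere, and say that $j$ \emph{influences} $m$ if queue $m$ is ever positive. A queue influenced by a flow of infinite variance is not delay stable. The converse was disproved by Sharifnassab and Tsitsiklis \cite{ST}, with an example in which two large arrivals act together. They went on to characterize a \emph{robust} form of delay stability, which must hold for all time-varying rates near the nominal ones, by a fluid model with jumps. To our knowledge this is the strongest general result available. When robustness fails, it does not decide the behaviour at the nominal rates.

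To describe our results, let $A_j$ be the work brought to queue $j$ in one time slot, and let $\varphi=(1+\sqrt5)/2$. We first show that if $\E A_j^\varphi<\infty$ for all $j$, then
\begin{equation}\label{CRIT}
\text{queue $m$ is delay stable}\iff \E A_j^2<\infty\text{ for every $j$ that influences $m$}.
\end{equation}
No condition is placed on the topology, and none on the rates beyond stability.

One might expect heavier tails to call for a more elaborate criterion. Our second result is that no effective criterion exists. Give one flow a fixed law with mean $1/2$ and $\Pr\{A_0>x\}\sim cx^{-\alpha}$, where $3/2<\alpha\le\varphi$, and let all other flows be Bernoulli$(1/2)$. Then no algorithm can decide, from the list of schedules, whether a given queue is delay stable. With deterministic flows in place of the Bernoulli ones, this holds for all $1<\alpha\le\varphi$. So the exponent $\varphi$ is sharp for \eqref{CRIT} and for any other computable test.

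Undecidability is known for the stability of certain queueing systems \cite{G02,GK}, where priority rules are made to simulate a counter machine. The obstacles here are different. Our networks are stable, and their fluid model is the gradient flow of a convex function. Its trajectories do not move apart, and they reach zero after finitely many linear pieces. The computation has to be driven by random fluctuations, which cannot be instructed to follow a program.

Section \ref{S2} states the results and explains the intuition, and Section \ref{S3} proves the moment criterion. Section \ref{S4} constructs the networks. Sections \ref{S5} and \ref{S6} give the lower and upper bounds that separate halting from non-halting computations.

\section{The main results and their intuition}\label{S2}
There are $\ell$ queues and a finite set $\M\subset\R_+^\ell$ of schedules, which is closed under setting coordinates to zero. Starting from $Q(0)=0$, the queue lengths satisfy
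\[
Q(t+1)=[Q(t)-\mu(t)]^++A(t),\qquad \mu(t)\in\arg\max_{\mu\in\M}\mu\cdot Q(t).
\]
Ties are broken by any rule that does not use the current or future arrivals. The following is assumed throughout.

\begin{assumption}\label{AS}
The variables $A_j(t)\ge0$ are independent, and $A_j(t)$ has the law of $A_j$ for every $t$. The vector $\lambda=(\E A_j)_j$ lies in the interior of $\conv\M$.
\end{assumption}

Put $h(q)=\max_{\mu\in\M}\mu\cdot q$. Its subdifferential $\partial h(q)$ is the convex hull of the maximizers. A \emph{fluid trajectory} is a solution of $q'\in\lambda-\partial h(q)$. Subgradient flows of finite convex functions exist and are unique \cite{Br}. For nonnegative rates this one preserves $\R_+^\ell$, because $q_j<0$ forces $\mu_j=0$ for every maximizer. Let $q^j$ be the fluid trajectory started at the unit vector $e_j$, and define
\[
\I_m=\{j:\ q^j_m(t)>0\text{ for some }t\ge0\}.
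\]
For rational data, $\I_m$ can be computed. Indeed, the right derivative of $q^j$ is the element of least norm in $\lambda-\partial h(q^j)$ \cite{Br}. It takes finitely many rational values, and its norm drops at each change.

For $r>0$, let $p(r)>1$ be the solution of $(p-1)\min(p,2)=r$. In particular, $p(1)=\varphi$.

\begin{theorem}\label{T1}
Let $r>0$, and suppose that $\E A_j^{p(r)}<\infty$ for all $j$. Then $\sup_t\E Q_m(t)^r<\infty$ if and only if $\E A_j^{r+1}<\infty$ for every $j\in\I_m$.
\end{theorem}

Next, fix a counter machine for which the set of inputs $\iota\in\mathbb N$ that lead to halting is undecidable \cite{Mi}.

\begin{theorem}\label{T2}
From $\iota$ one can compute a set $\M$ of $0/1$ schedules and two queues, labelled $0$ and $m$, with the following properties. The vector $\lambda=(\frac12,\dots,\frac12)$ lies in the interior of $\conv\M$, and $0\notin\I_m$. Let every flow have mean $1/2$, let $\Pr\{A_0>x\}\sim cx^{-\alpha}$ with $c>0$, $\alpha>1$ and $\alpha\ne2$, and let the other flows have finite moments of all orders. Put $\beta=\min(\alpha,2)$.
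\begin{itemize}
\item[(a)] If the machine halts on $\iota$, there is $c_1>0$ such that, for all large $b$,
\[
\liminf_{t\to\infty}\Pr\{Q_m(t)\ge b\}\ge c_1b^{-\beta(\alpha-1)}.
\]
\item[(b)] Suppose that it does not halt. If the other flows are deterministic, then $Q_m(t)$ is bounded by a constant. If they are random and $\alpha<2$, then $\sup_t\E Q_m(t)^r<\infty$ for all $r<2(\alpha-1)$.
\end{itemize}
\end{theorem}

By Fatou's lemma, (a) gives $\sup_t\E Q_m(t)^r=\infty$ whenever $\beta(\alpha-1)\le r$, that is, whenever $\alpha\le p(r)$. This yields the following.

\begin{corollary}
Fix the law of $A_0$ as in Theorem \ref{T2}, and consider networks with $0/1$ schedules that satisfy Assumption \ref{AS}. If $3/2<\alpha\le\varphi$ and the other flows are Bernoulli$(1/2)$, delay stability of a given queue is undecidable. If $\alpha\le p(r)$ and the other flows are identically $1/2$, it is undecidable whether $\sup_t\E Q_m(t)^r<\infty$.
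\end{corollary}

Our upper bounds are uniform in $t$, and our lower bounds hold for all large $t$. The results therefore apply also to the steady state, whenever $Q(t)$ converges in distribution.

\subsection{Discussion of earlier results in the literature}
The basic example has three queues, the maximal schedules $\{1,2\}$ and $\{3\}$, and heavy-tailed traffic at queue 1. In \cite{MMT12}, queue 2 is shown to be delay unstable if $\lambda_2>(1+\lambda_1-\lambda_3)/2$. It is shown to be delay stable under the strict reverse inequality, when the other flows have exponential tails. At equality, a large arrival to queue 1 leaves queue 2 with zero drift. Here $1\notin\I_2$, so Theorem \ref{T1} gives delay stability as soon as $\E A_1^\varphi$, $\E A_2^2$ and $\E A_3^2$ are finite.

Such thresholds are what the robust formulation of \cite{ST} is designed to avoid, and an appendix there explains why other formulations are unlikely to admit sharp conditions. The networks of Theorem \ref{T2} sit on a threshold. We shall see that, at the nominal rates, no number of jumps in flow 0 makes queue $m$ positive in the fluid model. The number of queues in these networks depends on $\iota$, and we make no claim about the decidability of the robust condition.

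The effect of zero drift is known in simpler systems. Blanchet and Murthy \cite{BM} found that in the half-loaded GI/GI/2 queue, one job of size $b^\beta$ leaves a critically loaded server whose fluctuations reach level $b$. The exponent in Theorem \ref{T2}(a) is that of their one-jump term. See \cite{BF} for a related effect in tandem queues.

\subsection{Intuitive discussion of Theorems \ref{T1} and \ref{T2}}
This subsection is heuristic. An arrival of size about $K$ affects the network for about $K$ slots, so a fraction $K^{1-\alpha}$ of the time is spent in its wake. If the flow influences $m$, then $Q_m$ is of order $K$ during that time, which explains the moment of order $r+1$. Otherwise $Q_m$ is at most of the order $K^{1/\beta}$ of the fluctuations. Their contribution to $\E Q_m^r$ is the sum of $K^{1-\alpha+r/\beta}$ over dyadic $K$, which converges exactly when $\alpha>p(r)$.

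When $\alpha\le p(r)$, it matters whether the fluctuations can reach queue $m$. On the scale $K^{1/\beta}$ they follow any prescribed continuous path, to any fixed accuracy, with probability bounded away from zero. A single large arrival thus pays for an arbitrarily long sequence of control moves. We build a network in which repeated oscillations of flow 0 apply a cycle of orthogonal projections that simulates the machine, and halting raises queue $m$. The difficulty is that every other path is also available. We therefore add a penalty variable, which records the error caused by operations performed out of turn and blocks queue $m$ by at least that amount.

\section{Proof of the moment criterion}\label{S3}
We write $|\cdot|$ for the Euclidean norm, and $C$ for constants that may change from line to line. Let $U:[t_0,t_1]\to\R^\ell$ be bounded and measurable. Call $q$ a \emph{response} to the input $U$ if
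\[
q(t)=U(t)-\int_{t_0}^t\mu(\tau)\,d\tau,\qquad\mu(\tau)\in\partial h(q(\tau))\text{ a.e.}
\]

\begin{lemma}\label{TRACK}
There is $C$, depending only on $\M$, such that responses $q,\tilde q$ to inputs $U,\tilde U$ satisfy $\sup|q-\tilde q|\le C\sup|U-\tilde U|$. Moreover, if $0\le t_0\le t_1$ are integers, then
\[
|Q(t_1)-q(t_1)|\le C\Big(1+\sup_{t_0\le t\le t_1}\Big|Q(t_0)+\sum_{t_0\le k<\lfloor t\rfloor}A(k)-U(t)\Big|\Big).
\]
\end{lemma}

For linear $U$ this is the sensitivity bound of \cite{STG}. The general case is proved in Appendix \ref{AA}.

We also use three classical inequalities (see \cite{Na,Pe}). Let $Y_1,\dots,Y_k$ be i.i.d.\ and centred, and let $M=\max_{i\le k}|Y_1+\dots+Y_i|$. Then
\begin{align}
\E M^p&\le Ck&&\text{if }\E|Y_1|^p<\infty,\ 1<p\le2,\label{I1}\\
\Pr\{M>x\}&\le Ckx^{-p}+2e^{-x^2/(Ck)}&&\text{if }\E|Y_1|^p<\infty,\ p>2,\label{I2}\\
\Pr\{M>x\}&\le2\big(ek\,\E Y_1^2/(xy)\big)^{x/y}&&\text{if }|Y_1|\le y.\label{I3}
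\end{align}

By Assumption \ref{AS}, $h(q)-\lambda\cdot q\ge\kappa|q|$ for some $\kappa>0$. Hence fluid trajectories satisfy $|q(t)|\le[|q(0)|-\kappa t]^+$. Fix a time $n$, extend the arrivals to negative times, and put $Q(t)=0$ for $t<0$. Define
\[
S_k=\sum_{i=1}^k(A(n-i)-\lambda),\qquad M_k=\max_{i\le k}|S_i|,\qquad R_k=\max_{k\le i\le2k}|S_i-S_k|.
\]
Any comparison below that would begin at a negative time is begun at time 0 instead.

\begin{lemma}\label{LOC}
There are $\ve>0$ and a power of two $k_0$ with the following property. Let $T$ be the least power of two $k\ge k_0$ such that $M_{2l}\le\ve l$ for all powers of two $l\ge k$. Then $|Q(n-T)|\le C(1+R_T)$ and $|Q(n)|\le CT$. In particular, $(Q(n))_{n\ge0}$ is tight.
\end{lemma}

\begin{proof}
Lemma \ref{TRACK} gives
\[
|Q(n-l)|\le[|Q(n-2l)|-\kappa l]^++C(1+R_l).
\]
Choose $\ve$ and $k_0$ so that $C(1+2\ve l)\le\kappa l/2$ for $l\ge k_0$. Descend through the powers of two $l\ge T$, starting above $n$. By induction the first term vanishes and $|Q(n-l)|\le C(1+R_l)\le\kappa l/2$. One more application of Lemma \ref{TRACK} bounds $|Q(n)|$. Finally, $T$ is finite by the strong law, and its distribution does not depend on $n$.
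\end{proof}

The next lemma is the source of all our lower bounds.

\begin{lemma}\label{BURST}
For each $c>0$ there are $\ve,b_0>0$ with the following property. Let $b\ge b_0$, let $F:\R_+\to\R^\ell$ be $1$-Lipschitz with $F(0)=0$, and let $\mathcal K$ be a finite set of positive integers. For each $k\in\mathcal K$, let $I_k\subset[cb,\infty)$ be an interval. Suppose that for every $J\in I_k$, the input $Je_j+\lambda t+F(t)$ on $[0,k]$ has a response with $q_m(k)\ge cb$. Then, for $n>\max\mathcal K$,
\[
\Pr\{Q_m(n)\ge cb/2\}\ge\frac12\,\Pr\Big\{\max_{t\le\max\mathcal K}\Big|\sum_{l<t}(A(l)-\lambda)-F(t)\Big|\le\ve b\Big\}\sum_{k\in\mathcal K}\Pr\{A_j\in I_k\}.
\]
\end{lemma}

\begin{proof}
Let $E_k$ be the intersection of the three independent events
\begin{gather*}
\{A_j(n-k-1)\in I_k\},\qquad\Big\{|Q(n-k-1)|+\sum_{i\ne j}A_i(n-k-1)\le\ve b\Big\},\\
\Big\{\max_{t\le k}\Big|\sum_{l<t}(A(n-k+l)-\lambda)-F(t)\Big|\le\ve b\Big\}.
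\end{gather*}
By tightness, the second has probability at least $1/2$ for large $b$. On $E_k$, Lemma \ref{TRACK} gives $Q_m(n)\ge cb-C(1+\ve b)$. Also on $E_k$, the arrivals to queue $j$ in slots $n-k,\dots,n-1$ are each at most $\lambda_j+1+2\ve b$. So for small $\ve$ and large $b$, the events $E_k$ are disjoint and each implies $Q_m(n)\ge cb/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\textbf{Case 1:} ($\E A_j^{r+1}=\infty$ for some $j\in\I_m$.) For $r=1$ this direction is due to \cite{MMT18}. Choose $0<t_1<t_2$ such that $q^j_m$ is positive on $[t_1,t_2]$. Apply Lemma \ref{BURST} with $b=K$, $F=0$, $\mathcal K=\{K,\dots,2K-1\}$, $I_k=[k/t_2,k/t_1]$ and the responses $Jq^j(t/J)$. By the law of large numbers, for large $K$ and $n\ge2K$,
\[
\Pr\{Q_m(n)\ge cK/2\}\ge\frac14\sum_{K\le k<2K}\Pr\{t_1A_j\le k\le t_2A_j\}.
\]
Multiply by $K^r$ and sum over powers of two. The right side diverges because $\E A_j^{r+1}=\infty$. Hence $\E Q_m(n)^r\to\infty$.

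\medskip\noindent
\textbf{Case 2:} ($\E A_j^{r+1}<\infty$ for all $j\in\I_m$.) Write $p=p(r)$, and take $\ve,k_0,T$ from Lemma \ref{LOC}. On $\{T=k_0\}$, $Q(n)$ is bounded. On $\{T=k\}$ with $k>k_0$, we have $M_k>\ve k/2$ and $M_{2k}\le\ve k$. Let $\delta>0$ be small.

Consider first the event that $T=k$ and $A_j(n-i)\le\delta k$ for all $i\le k$ and all $j$. Truncation at $\delta k$ changes the mean of the partial sums by $o(k)$, and the truncated variables have variance $O(k^{2-\min(p,2)})$. Apply \eqref{I3} to each coordinate, with $x=\ve k/(4\ell)$ and $y=\delta k$. For $\delta$ small enough, the event has probability $O(k^{-r-1})$. Since $|Q(n)|\le Ck$ on it, its contribution to $\E Q_m(n)^r$ is summable in $k$.

Otherwise $J:=A_j(n-i)>\delta k$ for some $i\le k$ and some $j$. Let $M^{ij}$ be the value of $M_{2k}$ when this one arrival is replaced by $\lambda_j$. Then $M^{ij}$ is independent of $J$, and on $\{T=k\}$ we have $R_k\le2M^{ij}$ and $M^{ij}\le3\ve k$. On $[n-k,n]$, compare $Q$ with the path that stays at zero, jumps to $Je_j$ at time $n-i+1$, and then follows the fluid model. Lemmas \ref{TRACK} and \ref{LOC} give
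\[
Q_m(n)\le Jq^j_m\big((i-1)/J\big)+C\big(1+\min(M^{ij},k)\big).
\]
The first term is at most
\[
Y:=\sup_{i\ge1,\ j\in\I_m}A_j(n-i)\,\mathbf 1\{i\le1+A_j(n-i)/\kappa\},
\]
and $\E Y^r\le\sum_{j\in\I_m}\E[A_j^r(1+A_j/\kappa)]<\infty$.

For the second term, we claim that $\E\min(M^{ij},k)^r\le Ck^{p-1}$. If $r\le2$, then $r\le p\le2$, and \eqref{I1} gives the bound $Ck^{r/p}=Ck^{p-1}$. If $r>2$, then $p=1+r/2\in(2,r)$. Integrating \eqref{I2} up to $k$ gives $C(k^{1+r-p}+k^{r/2})$, and both exponents equal $p-1$.

Summing over $i\le k$, over $j$, and over powers of two $k$, we conclude that
\[
\E Q_m(n)^r\le C+C\,\E Y^r+C\sum_j\sum_kk^p\,\Pr\{A_j>\delta k\}.
\]
This is finite because $\E A_j^p<\infty$, and it does not depend on $n$.
\end{proof}

\section{Construction of the networks}\label{S4}
The construction passes from the machine to a cycle of projections, then to a convex function, and then to a set of schedules. The first step is proved in Appendix \ref{AB}.

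\begin{lemma}\label{PROJ}
There are $d$, an even $N\ge4$, and vectors $\sigma,\eta_1,\dots,\eta_N\in\mathbb Z^d$, with $\eta_i=0$ exactly for even $i$, such that the following holds. From $\iota$ one can compute $x^\circ\in\mathbb Q^d$ with $|x^\circ|\le1$. Let $\Gamma$ be the polygonal path that starts at $x^\circ$ and moves to the successive orthogonal projections onto the sets $\{\eta_i\cdot x\le0\}$, $i=1,\dots,N$, repeating this round forever. Then $\Gamma\subset(0,\infty)^d$. If the machine halts, $\sigma\cdot x>0$ at the end of some round. If it does not, $\sigma\cdot x=0$ on all of $\Gamma$.
\end{lemma}

For odd $i$, the gradient flow of $[\eta_i\cdot x]^+$ moves $x$ straight to its projection within time $|x|$, and then stops. It does not increase $|x|$.

\subsection*{The convex function}
Let $\xi=(x,u,\pi,z)\in\R^d\times\R^N\times\R\times\R$. Here $x$ is the data, $u_i$ records the time spent on operation $i$, $\pi$ is the penalty, and $z$ is the output. Indices of $u$ are read modulo $N$. There are operations $i=1,\dots,N$, and a loading operation denoted by $*$. Define
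\begin{align*}
f_i&=[\eta_i\cdot x]^+-u_i,&\gamma_i(u)&=\max_{j\notin\{i-1,i\}}(2u_j-u_{i-1}),\\
f_*&=-x^\circ\cdot x-u_N,&\gamma_*(u)&=\max_{1\le j<N}u_j,
\end{align*}
and, for $i\in\{1,\dots,N,*\}$,
\[
g_i(\xi)=f_i+[\gamma_i(u)-\pi]^++\mathbf 1\{i=N\}\,[\sigma\cdot x-L\pi-z]^+.
\]
The quantity $\gamma_i(u)$ measures how far operation $i$ is out of turn. Add two clock variables, and write $\zeta=(\xi,w,\bar w)$. With $g_{N+1}:=g_*$, put
\begin{align*}
G(\zeta)&=-\Lambda(w+\bar w)+\max_{1\le i\le N+1}\Big\{g_i(\xi)+\sum_{k=1}^{i-1}\big(w-4^k(\bar w-w)\big)\Big\},\\
H(\zeta)&=\max\Big\{\sum_jx_j+\sum_ju_j-\pi,\ \pi,\ z,\ w,\ \bar w\Big\}.
\end{align*}
The positive integer $L$ is chosen in Section \ref{S6}, and the integer $\Lambda$ is then chosen in Section \ref{S5}. Neither depends on $\iota$. Finally, for $v=(y_0,y,s,\zeta)$, let
\[
\Phi(v)=|\tfrac12y_0-3y|+y+s+P\Big([G(\zeta)+s-y]^++[|w|+y-s]^++[H(\zeta)-y-s]^+\Big).
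\]
This function is convex, positively homogeneous and piecewise linear. So $\Phi(v)=\max_{\chi\in\mathcal G}\chi\cdot v$ for a computable finite set $\mathcal G$. The $y_0$-entry of each $\chi$ is $\pm1/2$, and we choose the integer $P\ge2$ so that all other entries are integers. If $v\ge0$ and $v\ne0$, then $\Phi(v)>0$. This is clear when $(y_0,y,s)\neq0$, and otherwise $H(\zeta)>0$.

\subsection*{The schedules}
Choose an even integer $D$ with $D\ge2|\chi_j|$ for all $\chi\in\mathcal G$ and all $j$. Represent the variable $v_j$ by a group of $D_j$ queues. We take $D_j=1$ for $y_0$, $D_j=D+36$ for $s$, and $D_j=D$ for all other variables. Queue 0 is the one representing $y_0$, and queue $m$ is any queue in the group of $z$. A set of queues is a schedule if, for some $\chi\in\mathcal G$, it contains at most $D_j/2+\chi_j$ queues from group $j$ for every $j$.

Call $q$ \emph{symmetric} if it is constant on each group. We identify such a $q$ with the vector $v$ of its values. Let $\mathcal N(v)$ be the normal cone of the nonnegative orthant at $v$. Its elements are nonpositive and vanish in the coordinates where $v$ is positive.

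\begin{lemma}\label{EMB}
The vector $\lambda=(\frac12,\dots,\frac12)$ lies in the interior of $\conv\M$. Let $q\ge0$ be symmetric, with values $v$. If $\chi\in\partial\Phi(v)$, then the vector equal to $1/2+\chi_j/D_j$ on group $j$ belongs to $\partial h(q)$. Conversely, if $\mu\in\partial h(q)$, then the vector of group sums of $\mu-\lambda$ belongs to $\partial\Phi(v)+\mathcal N(v)$.
\end{lemma}

\begin{proof}
Let $q\ge0$ have group averages $v$. Serving the longest queues in each group gives $h(q)\ge\lambda\cdot q+\Phi(v)$, with equality if $q$ is symmetric. Since $h(q)=h(q^+)$ on $\R^\ell$, it follows that $h(q)>\lambda\cdot q$ for all $q\ne0$. This proves the first claim.

The vector $\mu$ in the second claim lies in $\conv\M$, as one sees by averaging over the choices of queues within groups. It also satisfies $\mu\cdot q=h(q)$, so it lies in $\partial h(q)$. For the converse, restrict the subgradient inequality for $h$ to nonnegative symmetric vectors.
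\end{proof}

Consequently, a nonnegative Lipschitz path $v$ is a symmetric response to the input $q(0)+\lambda t+F_0(t)e_0$ if
\begin{equation}\label{RED}
\begin{aligned}
y_0'&=-\vartheta/2+F_0',&Dy'&=3\vartheta-1+c_+-c_-,\\
(D+36)s'&=-1-c_++c_-,&\quad D\zeta'&\in-c_+\partial G(\zeta)-c_-\partial|w|,
\end{aligned}
\end{equation}
provided that $G(\zeta)\le y-s\le-w$ and $H(\zeta)\le y+s$, and that the multipliers are admissible. The latter means that $\vartheta$ is a subgradient of $|\cdot|$ at $y_0/2-3y$, that $c_\pm\in[0,P]$, that $c_+=0$ unless $y-s=G(\zeta)$, and that $c_-=0$ unless $y-s=-w$.

We can now write down the fluid trajectory $v^0$ started at $e_0$. It has $\zeta=0$, $y=s$ and $c_+=0$ throughout.
\begin{itemize}
\item[1)] While $y_0>6y$, take $\vartheta=1$ and $c_-=1+(D+36)/(2D+36)$. Then $y_0'=-1/2$ and $y'=s'=1/(2D+36)$. This phase ends at a time $t_1>0$.
\item[2)] Afterwards, take $\vartheta=12/(D+36)$ and $c_-=0$. Then $y_0=6y$ and $y'=s'=-1/(D+36)$, until the state reaches zero at a time $t_2>t_1$.
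\end{itemize}
In particular, $0\notin\I_m$. The set $\{\zeta=0,\ y=s,\ y_0\ge6y\}$ is preserved by both phases and by upward jumps of $y_0$. So further jumps in flow 0 never make queue $m$ positive in the fluid model.

\section{Proof of lower bound}\label{S5}
In this section the machine halts, and we prove Theorem \ref{T2}(a). We begin with the intended run of the computation.

\begin{proposition}\label{RUN}
For every $L$ there is $\Lambda$, independent of $\iota$, such that the following holds whenever the machine halts. There is a path $\zeta\ge0$ that starts at $0$, ends with $z>0$, and satisfies $G(\zeta)\le-w$ throughout. It consists of finitely many segments of the gradient flows of $G$ and of $|w|$.
\end{proposition}

\begin{proof}
In this proof, $O(\cdot)$ is uniform in $\Lambda$ and $\iota$. Along the gradient flow of $G$ we have $\xi'=O(1)$ and $w',\bar w'=\Lambda+O(1)$. The flow of $|w|$ changes only $w$. So if $\Theta$ is the total time spent so far under the flow of $G$, then $\xi=O(\Theta)$ and $\bar w=\Lambda\Theta+O(\Theta)$. For large $\Lambda$, this gives $w,\bar w\ge0$ and $G(\zeta)\le-w$.

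The difference between entries $i+1$ and $i$ of the maximum defining $G$ is
\[
\Delta_i=g_{i+1}(\xi)-g_i(\xi)+w-4^i(\bar w-w).
\]
Along the flow of $G$ we have $\Delta_i'=\Lambda+O(1)>0$. While entry $i$ is the only maximizer, $\xi$ follows the gradient flow of $g_i$.

Start at the origin and run the flow of $G$ for one unit of time. All $\Delta_i$ become positive at once, so $\xi$ follows the flow of $g_*$. This gives $x=x^\circ$ and $u_N=1$, with the other coordinates of $\xi$ equal to zero.

Now repeat the following round. Run the flow of $|w|$ until $w=0$. Then run the flow of $G$, measuring time from zero and letting $\Theta\ge1$ denote the earlier total. Since $\Delta_i(0)=-4^i\Lambda\Theta+O(\Theta)$, the function $\Delta_i$ has a unique zero $\tau_i=4^i\Theta(1+O(1/\Lambda))$. With $\tau_0=0$, entry $i$ is the only maximizer on $(\tau_{i-1},\tau_i)$. We end the round at $\tau_N$. For large $\Lambda$,
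\begin{equation}\label{DUR}
\tau_i-\tau_{i-1}\ge2(\Theta+\tau_{i-1}),\qquad1\le i\le N.
\end{equation}

Suppose that, at time $\tau_{i-1}$, we have $\pi=z=0$, $\sum_ju_j=\Theta+\tau_{i-1}$, and $u_{i-1}\ge2u_j$ for all $j\ne i-1$. This is true at the start of the first round. Then $\gamma_i(u)\le0$, and $\gamma_i$ does not depend on $u_i$. Unless $i=N$ and $\sigma\cdot x>0$, the flow of $g_i$ therefore coincides with that of $f_i$. It raises $u_i$ at unit rate and applies the $i$th projection to $x$. By \eqref{DUR}, the projection is completed and the same conditions hold at $\tau_i$, with $i+1$ in place of $i$.

Thus $x$ traces $\Gamma$ until, in some round, operation $N$ begins with $\sigma\cdot x>0$. From that moment $x'=-\sigma$, $\pi'=L$ and $z'=1$ for a positive time. We stop during this time, while $x$ is still positive.
\end{proof}

We next show that a small and slow perturbation of flow 0 produces this run. Choose $\delta>0$ and $(1+\delta)t_1<\rho_1<\rho_2<\rho_3<t_2$. To the path of Proposition \ref{RUN}, attach an offset $o$ that equals $G(\zeta)$ on the $G$-segments and $-w$ on the other segments. Between segments, insert pauses in which $\zeta$ is constant and $o$ moves linearly from one value to the other.

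Rescale time so that the run occupies $[\rho_1,\rho_2]$, and extend it by constants outside this interval. We obtain Lipschitz functions $\hat\zeta,\hat o$, vanishing on $[0,\rho_1]$, and bounded functions $\hat c_\pm\ge0$, such that
\[
D\hat\zeta'\in-\hat c_+\partial G(\hat\zeta)-\hat c_-\partial|\hat w|,\qquad G(\hat\zeta)\le\hat o\le-\hat w.
\]
Here $\hat c_+=0$ unless $\hat o=G(\hat\zeta)$, $\hat c_-=0$ unless $\hat o=-\hat w$, and both vanish outside $[\rho_1,\rho_2]$. Starting from $\hat s(0)=\psi(0)=0$, define
\begin{gather*}
\hat s'=\frac{\hat c_--\hat c_+}{D+36},\qquad\hat y=\hat s+\hat o,\qquad\hat y_0=6\hat y,\\
\hat\vartheta=\frac{D\hat y'-\hat c_++\hat c_-}3,\qquad\psi'=\hat y_0'+\frac{\hat\vartheta}2.
\end{gather*}
For large $b$, put $K=b^\beta$. For $J\in[K,(1+\delta)K]$, consider
\[
v(t)=Jv^0(t/J)+b\,\hat v(t/K),\qquad0\le t\le\rho_3K,
\]
where $\hat v=(\hat y_0,\hat y,\hat s,\hat\zeta)$.

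Up to time $\rho_1K$ this is the fluid trajectory. Afterwards the first term is in phase 2), with $y$ and $s$ of order $K$. There $v$ satisfies \eqref{RED} with $F_0(t)=b\psi(t/K)$ and
\[
c_\pm=\frac bK\,\hat c_\pm(t/K),\qquad\vartheta=\frac{12}{D+36}+\frac bK\,\hat\vartheta(t/K).
\]
Since $b/K\to0$, for large $b$ the multipliers are admissible, $v\ge0$, $H(\zeta)\le y+s$, and $F_0$ is $1$-Lipschitz. So $v$ is a response to $Je_0+\lambda t+F_0(t)e_0$. It has $z=b\hat z(\rho_2)$ on $[\rho_2K,\rho_3K]$, where $\hat z(\rho_2)>0$.

The last step combines one arrival of size $b^\beta$ with a functional limit theorem, as in \cite[Section 3]{BM}. We need the following standard fact, which is proved in Appendix \ref{AB}.

\begin{lemma}\label{SUPP}
Let $Z$ be a nondegenerate Brownian motion, or a centred $\alpha$-stable process with only positive jumps and $1<\alpha<2$. If $\psi$ is Lipschitz and $\psi(0)=0$, then $\Pr\{\sup_{[0,\rho]}|Z-\psi|<\ve\}>0$ for all $\rho,\ve>0$.
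\end{lemma}

The process $b^{-1}\sum_{l<\lfloor Kt\rfloor}(A_0(l)-\frac12)$ converges in the Skorokhod topology to such a $Z$ \cite{Wh}. Under the same scaling, the other flows converge to zero or to Brownian motions. The flows are independent, and uniform balls about continuous functions are open in this topology. Hence the probability involving $F=F_0e_0$ in Lemma \ref{BURST} stays bounded away from zero as $b\to\infty$.

Apply that lemma with $\mathcal K=\mathbb N\cap[\rho_2K,\rho_3K]$, $I_k=[K,(1+\delta)K]$ and $c=\hat z(\rho_2)$. For some $c'>0$ and all large $b$,
\[
\liminf_{n\to\infty}\Pr\{Q_m(n)\ge cb/2\}\ge c'K^{1-\alpha}=c'b^{-\beta(\alpha-1)}.
\]
This proves Theorem \ref{T2}(a).\hfill$\Box$

\section{Proof of upper bound}\label{S6}
In this section the machine does not halt. We must show that no behaviour of flow 0 can produce an output.

\begin{proposition}\label{SAFE}
There is $L$, independent of $\iota$ and $\Lambda$, for which the following holds. Start the network empty. Feed every queue other than $0$ continuously at rate $1/2$, and feed queue $0$ by arbitrary nonnegative jumps at integer times. Then the response satisfies $q_m\equiv0$.
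\end{proposition}

The argument has four parts. Part 1) reduces the dynamics to an arbitrary mixture of the operations. Part 2) shows that the penalty bounds the effect of operations performed out of turn. Part 3) shows that the remaining operations occur in the correct order and are completed. Part 4) concludes the proof and passes to the stochastic network. In the proof of the proposition, the constants $C$ depend only on $d$, $N$, $\sigma$ and the $\eta_i$.

\subsection*{Part 1) Reduction to a mixture of operations}
The response exists and is nonnegative, since it is a concatenation of fluid trajectories with nonnegative rates. It is unique by Lemma \ref{TRACK}, and hence symmetric. By Lemma \ref{EMB} and the form of $\Phi$, the path $\xi$ is Lipschitz, and for almost every $t$,
\begin{equation}\label{MIX}
\xi'\in-\sum_{i\in\{1,\dots,N,*\}}c_i\,\partial g_i(\xi)-c_H\,\partial_\xi H(\zeta)+\nu.
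\end{equation}
Here $c_i,c_H\ge0$, $-\nu\in\mathcal N(\xi)$, and $\partial_\xi H$ denotes the $\xi$-components of the subgradients of $H$. Only finitely many linear pieces are involved, so all coefficients can be chosen bounded and measurable. We use nothing else about them.

\subsection*{Part 2) The penalty bounds the errors}
Fix a time $t^*$ and a number $\pi^*>\pi(t^*)$. Let $t_0$ be the last time in $[0,t^*]$ at which $\sum_jx_j+\sum_ju_j\le2\pi$. It exists because $\xi(0)=0$. On $(t_0,t^*]$, the entry $\pi$ is not a maximizer in $H$, so no term of \eqref{MIX} decreases $\pi$. Thus $\pi\le\pi^*$ on $[t_0,t^*]$, and $|(x,u)(t_0)|\le2\pi^*$.

Let $a_i=c_i\mathbf 1\{\gamma_i(u)\le\pi\}$ be the rate at which operation $i$ runs \emph{in turn}. We claim that on $(t_0,t^*]$,
\begin{equation}\label{ERR}
(x,u)'\in-\sum_ia_i\,\partial f_i(x,u)+e+\nu,\qquad|e|\le C\pi',
\end{equation}
where $\nu$ is restricted to these coordinates. The error $e$ has four sources.
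\begin{itemize}
\item[1)] An operation with $\gamma_i(u)>\pi$ moves $(x,u)$ through $f_i$ at speed at most $Cc_i$, while its bracket $[\gamma_i-\pi]^+$ raises $\pi$ at rate $c_i$.
\item[2)] Each bracket $[\gamma_i-\pi]^+$ moves $u$ at most $C$ times as fast as it raises $\pi$.
\item[3)] The output bracket moves $x$ at $|\sigma|/L\le|\sigma|$ times the rate at which it raises $\pi$.
\item[4)] The first entry of $H$ moves each coordinate of $(x,u)$ at the rate at which it raises $\pi$.
\end{itemize}
This proves \eqref{ERR}. In particular, $\int_{t_0}^{t^*}|e|\le C\pi^*$.

Define the nondecreasing functions
\[
\theta_j(t)=\int_{t_0}^ta_j\quad(1\le j<N),\qquad\theta_N(t)=\int_{t_0}^t(a_N+a_*).
\]
The $u_j$-coordinate of \eqref{ERR} reads $u_j'=\theta_j'+e_{u_j}+\nu_{u_j}$. Since $u_j'=0$ almost everywhere on $\{u_j=0\}$, we have $\nu_{u_j}\le|e|$. Hence $|u-\theta|\le C\pi^*$ on $[t_0,t^*]$. For $\ve=C\pi^*$ with a suitable $C\ge1$, it follows that
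\begin{equation}\label{TURN}
a_i(t)>0\quad\Longrightarrow\quad\gamma_i(\theta(t))\le\ve.
\end{equation}

\subsection*{Part 3) The order of the operations}
From here on, an operation is said to run when $a_i>0$. Let $T_1$ be the first time at which $\max_{j<N}\theta_j=2\ve$, or $t^*$ if there is none. By \eqref{TURN}, loading does not run after $T_1$. Put $a=\int_{t_0}^{T_1}a_*$.

Before $T_1$, the odd operations run for a total time of at most $N\ve$. Also, reflection does not increase the distance to a nonnegative path $\bar x$, because $\nu\cdot(x-\bar x)\le0$. Taking $\bar x(t)=x^\circ\int_{t_0}^ta_*$ in \eqref{ERR}, we get
\begin{equation}\label{START}
|x(T_1)-ax^\circ|\le C\ve.
\end{equation}

\begin{lemma}\label{ORDER}
If $a>3\ve$, then on $[T_1,t^*]$ the inclusion
\begin{equation}\label{IDEAL}
\bar x'\in-\sum_{i\ \mathrm{odd}}a_i\,\partial[\eta_i\cdot\bar x]^+
\end{equation}
has a solution that starts at $ax^\circ$ and stays on $a\Gamma$.
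\end{lemma}

\begin{proof}
Indices are read modulo $N$. For odd $i$, call a time \emph{ready for $i$} if, at that time,
\[
B:=\theta_{i-1}\ge a\qquad\text{and}\qquad2\theta_j\le B+\ve\quad\text{for all }j\ne i-1.
\]
If $T_1<t^*$, then $T_1$ is ready for 1. Let $T$ be ready for $i$, with the value $B$ as above. Note that $(B+\ve)/2<2B-\ve$. By \eqref{TURN} and the monotonicity of $\theta_{i-1}$,
\begin{equation}\label{GATE}
\text{after $T$, an operation $k\notin\{i-1,i\}$ can run only when $\theta_{k-1}\ge2B-\ve$.}
\end{equation}
Let $T'$ be the first time from $T$ on at which $\gamma_{i+2}(\theta)\le\ve$, or $t^*$ if there is none. On $[T,T')$, operation $i+2$ does not run, so $\theta_{i+2}$ remains at most $(B+\ve)/2$. By \eqref{GATE}, the same then holds for $i+3$, and in turn for every index up to $i-2$. Thus $i$ is the only odd operation that runs on $[T,T')$.

Suppose that $T'<t^*$. Then $\gamma_{i+2}(\theta(T'))\le\ve$ gives $\theta_{i+1}(T')\ge2B-\ve\ge B$. Together with $2\theta_{i+2}(T')\le B+\ve$, this shows that $T'$ is ready for $i+2$. It also shows that operation $i+1$ has run since $T$. By \eqref{GATE}, $\theta_i(T')\ge2B-\ve$, and therefore
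\[
\int_T^{T'}a_i\ \ge\ 2B-\ve-\frac{B+\ve}2=\frac32(B-\ve)\ \ge\ B\ \ge\ a.
\]
All points of $a\Gamma$ have norm at most $a$, so this is enough time to complete the $i$th projection.

By induction, $[T_1,t^*]$ splits into intervals on which the odd operations run one at a time, in cyclic order. Each is completed, except possibly the last. There are finitely many intervals because the $a_i$ are bounded. Following the corresponding gradient flows gives the required solution.
\end{proof}

\subsection*{Part 4) Conclusion}
If $a>3\ve$, take $\bar x$ from Lemma \ref{ORDER}. Otherwise take the solution $\bar x\equiv0$ of \eqref{IDEAL}. In both cases $\bar x\ge0$ and $\sigma\cdot\bar x\equiv0$, and \eqref{START} gives $|x(T_1)-\bar x(T_1)|\le C\ve$. Subdifferentials are monotone, so \eqref{ERR} and \eqref{IDEAL} imply $\frac d{dt}|x-\bar x|\le|e|$ almost everywhere on $[T_1,t^*]$. Hence $\sigma\cdot x(t^*)\le C\pi^*$.

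Letting $\pi^*\downarrow\pi(t^*)$, we find that $\sigma\cdot x\le C_0\pi$ at all times. The constant $C_0$ does not depend on $L$, $\Lambda$ or $\iota$. Choose an integer $L\ge\max(C_0,1)$. Whenever $z>0$, we then have $\sigma\cdot x-L\pi-z<0$, and no term of \eqref{MIX} increases $z$. Therefore $z\equiv0$, which proves Proposition \ref{SAFE}.\hfill$\Box$

\medskip
For random light-tailed flows we need one more estimate, proved in Appendix \ref{AB}.

\begin{lemma}\label{EXC}
Suppose that $\E A_j^p<\infty$ for all $j$, where $1<p\le2$. For a suitable $C_1$, the age $B_n=n-\max\{t\le n:|Q(t)|\le C_1\}$ satisfies $\sup_n\Pr\{B_n>k\}\le Ck^{1-p}$ for all $k\ge1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
Apply Proposition \ref{SAFE} with the jump $A_0(k)$ at time $k+1$, and compare the response with $Q$ by Lemma \ref{TRACK}. If the other flows are deterministic, the two inputs differ by a bounded amount, and so $Q_m$ is bounded.

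If they are random, start the comparison at time $n-B_n$. This gives
\[
Q_m(n)\le C(1+\tilde M_{B_n}),
\]
where $\tilde M_k$ is defined like $M_k$ but omits flow 0. Fix $p\in(1,\alpha)$ and $\delta\in(0,1)$, and put $k=\lceil b^{2-\delta}\rceil$. Then
\[
\Pr\{Q_m(n)>C(1+b)\}\le\Pr\{B_n>k\}+\Pr\{\tilde M_k>b\}.
\]
The first term is $O(b^{-(2-\delta)(p-1)})$ by Lemma \ref{EXC}. By \eqref{I2}, the second decays faster than any power of $b$. Both bounds are uniform in $n$. Letting $p\uparrow\alpha$ and $\delta\downarrow0$ completes the proof.
\end{proof}

\appendix
\section{A Lyapunov bound for the distance between two responses}\label{AA}
The Lyapunov function below comes from the theory of the Skorokhod problem and of the play operator on polyhedra \cite{DI,Kr}. The reduction from discrete time follows the idea of \cite{STG}.

\begin{proof}[Proof of Lemma \ref{TRACK}]
Let $\mathcal D$ be the set of unit vectors in the directions $\mu-\tilde\mu$, for distinct $\mu,\tilde\mu\in\M$. Let $\mathcal W$ be the finite family of subspaces spanned by subsets of $\mathcal D$, including $\{0\}$. Write $\Pi_W$ for the orthogonal projection onto $W$. By equivalence of norms, there is $B$ such that
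\[
|\Pi_{W+\R\eta}x|\le B(|\Pi_Wx|+|\eta\cdot x|)\qquad\text{for all }W\in\mathcal W,\ \eta\in\mathcal D\setminus W.
\]
Choose $b_0=0$ and positive $b_1,\dots,b_\ell$ with $b_{k+1}^2>b_k^2+B^2(2b_k+1)^2$. For $\delta>\sup|U-\tilde U|$, define
\[
V(x)=\max_{W\in\mathcal W}\big\{|x-\Pi_Wx|^2+b_{\dim W}^2\delta^2\big\}.
\]
Let $W$, of dimension $k$, attain the maximum at $x$. Comparison with $\{0\}$ gives $|\Pi_Wx|\le b_k\delta$. If $\eta\in\mathcal D\setminus W$, then $|\eta\cdot x|>(b_k+1)\delta$, because otherwise $W+\R\eta$ would give a larger value. If $\eta\in W$, then $\eta\cdot(x-\Pi_Wx)=0$. Consequently,
\begin{equation}\label{SIGN}
\eta\in\mathcal D,\quad\eta\cdot x\ge-\delta\quad\Longrightarrow\quad\eta\cdot(x-\Pi_Wx)\ge0.
\end{equation}

Put $x(t)=\int_{t_0}^t(\tilde\mu-\mu)$, so that $|x-(q-\tilde q)|\le\delta$. The difference between a maximizer at $q$ and a maximizer at $\tilde q$ has nonnegative inner product with $q-\tilde q$. So $-x'$ is a nonnegative combination of vectors $\eta\in\mathcal D$ with $\eta\cdot x\ge-\delta$. For almost every $t$, the derivative of $V(x(t))$ equals $2(x-\Pi_Wx)\cdot x'$ for a maximizing $W$. This is nonpositive by \eqref{SIGN}. Hence $|x|^2\le V(x)\le V(0)\le b_\ell^2\delta^2$, which proves the first claim.

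For the second, let $\bar\mu(k)=\min(\mu(k),Q(k))$, taken coordinatewise, be the service actually delivered. Let $\mathcal J=\{j:Q_j(k)<\mu_j(k)\}$. Consider the polyhedral cone of vectors $q\ge0$ that vanish on $\mathcal J$ and for which $\mu(k)$ is a maximizer. The vector $Q(k)$ violates its defining constraints by a bounded amount, and only finitely many such cones occur. By Hoffman's bound \cite{Ho}, the cone contains a point $\tilde Q(k)$ within distance $C$ of $Q(k)$.

Every vector obtained from $\mu(k)$ by setting coordinates in $\mathcal J$ to zero is a maximizer at $\tilde Q(k)$. Therefore $\bar\mu(k)\in\partial h(\tilde Q(k))$. It follows that $\tilde Q(\lfloor t\rfloor)$ is a response to an input that is within $C$ of $Q(t_0)+\sum_{t_0\le k<\lfloor t\rfloor}A(k)$. The first claim now applies.
\end{proof}

\section{Proofs of the remaining lemmas}\label{AB}
\begin{proof}[Proof of Lemma \ref{PROJ}]
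A counter machine has finitely many states and counters. In each non-halting state, it either increments a counter and changes state, or it tests a counter. A test leads to one state if the counter is zero, and otherwise decrements the counter and leads to another state. We let the halting state repeat forever.

As in \cite{BBKPT}, we express one step as a piecewise linear map. Encode a configuration as $X=(\mathsf p,\mathsf c)$, where $\mathsf p$ is the indicator vector of the state and $\mathsf c$ lists the counters. If state $j$ tests counter $k$, then $[\mathsf p_j-\mathsf c_k]^+$ equals 1 when the machine is in state $j$ with $\mathsf c_k=0$, and equals 0 otherwise. The next configuration $X'$ is an integer linear function of $X$ and of these brackets. So $X'$ is computed from $X$ by a fixed finite program of copies, sums, negations and positive parts. These operations commute with multiplication by positive scalars.

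Provide enough spare coordinates, initially zero. Say that a coordinate holds the value $V$ \emph{at level} $k$ if it equals $2^{-k}V$. Orthogonal projections have the following effects.
\begin{itemize}
\item[1)] Projection onto $\{x_a=0\}$ erases $x_a$. Projection onto $\{x_a\ge0\}$ takes its positive part.
\item[2)] If $x_b=0$, projection onto $\{x_a=x_b\}$ copies the value in $x_a$, and projection onto $\{x_a=-x_b\}$ copies its negative. Both coordinates end one level above that of $x_a$. Copying and then erasing the copy raises a level by one.
\item[3)] If $x_a$ and $x_b$ hold two values at the same level, projection onto $\{x_a=x_b\}$ gives their sum at the next level.
\end{itemize}
Run the program in this way, always operating on copies. Then erase the input coordinates, copy the results into them, raise them to a common level, and erase the spare coordinates. The levels do not depend on $X$. We obtain a fixed product of projections that maps $(cX,0)$ to $(c2^{-K}X',0)$ for all $c>0$, with $K$ fixed.

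A projection onto a hyperplane is the product of the projections onto its two half-spaces. So we may use half-spaces only, with integer normals. We insert a zero normal after each of them.

The coordinate that indicates the halting state, say $x_1$, always holds zero or a positive multiple of its current or next value. It vanishes along the whole path if the machine does not halt. Otherwise it is positive at the end of some round.

It remains to move the path into the positive orthant. The norm of $x$ never increases along the path. Choose an integer $B$ that exceeds its initial value, and replace $x$ by $(x,-x)+B(1,\dots,1)$ and each normal $\eta$ by $(\eta,-\eta)$. This commutes with the projections. Take $\sigma=(e_1,-e_1)$, and scale the starting point by a positive rational so that $|x^\circ|\le1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{SUPP}]
The Brownian case is classical. In the stable case, write $Z(t)=Z_\delta(t)+Y_\delta(t)-m_\delta t$. Here $Y_\delta$ is the sum of the jumps larger than $\delta$, and $Z_\delta$ is the independent compensated sum of the other jumps. As $\delta\downarrow0$, we have $\sup_{[0,\rho]}|Z_\delta|\to0$ in probability and $m_\delta\to\infty$. For small $\delta$, the function $\psi(t)+m_\delta t$ is therefore continuous and increasing. With positive probability, $Y_\delta$ jumps by about $2\delta$ near each time at which this function crosses a multiple of $2\delta$, and makes no other jumps. It then stays within $5\delta$ of the function on $[0,\rho]$.
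\end{proof}

\begin{proof}[Proof of Lemma \ref{EXC}]
Let $Q=Q(t)\ne0$ and $\Delta=Q(t+1)-Q(t)$. Then $|\Delta|\le C+|A(t)|$, and
\[
|Q+\Delta|-|Q|\le\frac{Q\cdot\Delta}{|Q|}+\min\Big(2|\Delta|,\frac{|\Delta|^2}{2|Q|}\Big).
\]
The delivered service $\bar\mu$ satisfies $\bar\mu\cdot Q\ge h(Q)-C$. By dominated convergence, the conditional drift of $|Q|$ is thus at most $-\kappa/2$ when $|Q|>C_1$, for a large enough $C_1$.

Condition on the past at a time $t$ with $|Q(t)|\le C_1$, and let $\tau\ge1$ be the time needed to return to this set. The drift bound gives $\E\tau\le C$. Let $Z_k$ be the martingale part of $|Q(t+k)|-|Q(t)|$. Its increments have bounded conditional $p$th moments, so Burkholder's inequality gives $\E|Z_{\tau\wedge k}|^p\le C\,\E\tau\le C$. On $\{\tau>k\}$ we have $Z_k\ge\kappa(k-1)/2-C$. Hence $\Pr\{\tau>k\}\le Ck^{-p}$. Taking $t=n-k$ yields $\Pr\{B_n=k\}\le Ck^{-p}$, and summation completes the proof.
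\end{proof}

\end{document}
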